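\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\mathop{\rm vol}}
\newcommand{\Ric}{\mathop{\rm Ric}\nolimits}
\newcommand{\Hess}{\mathop{\rm Hess}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill\rule{3mm}{3mm}\bigskip}

\begin{document}
\title{On sharp extensions of Myers' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian $n$-manifold, $\rho$ the least eigenvalue of
its Ricci tensor, and $U1=\int_0^\infty E\,e^{-\frac12\int_0^t\rho(x_s)ds}dt$,
where $x_s$ is Brownian motion. Suppose $U1$ is finite at one point $x$. No
bound on the curvature is assumed. If $n\le4$, the universal cover $\tilde M$
is compact. If $n\ge5$ it need not be, but
$\vol(\tilde M)\le(\frac{n-1}2U1(x))^{n/2}\vol(S^n)$, with equality only for
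round spheres. We also find exactly which multiples of $\rho$ can replace
$\rho$ in these two statements and, for $n\ne3$, exactly which force finite
volume. For weighted manifolds we remove the lower curvature bound from a
theorem of X.-M.~Li.
\end{abstract}

By Myers' theorem, uniformly positive Ricci curvature makes the universal cover
of a complete manifold compact. Using a method of Bakry \cite{Bakry}, Li
\cite{Li} showed that the weighted volume and the fundamental group are finite
if $\Ric-2\Hess(h)$ is bounded below and the associated potential $U1$ is
locally bounded. She deduced compactness when $h=0$ and the Ricci curvature is
asymptotically nonnegative. Rose \cite{Rose} replaced the lower bound by a Kato
condition. Most other later work assumes a spectral gap,
$-\gamma\Delta+\rho\ge\lambda>0$. This gives compactness if $\gamma<4/(n-1)$
(Shen and Ye \cite{SY}). For closed manifolds, following Carron and Rose
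\cite{CR}, Antonelli and Xu \cite{AX} obtained a finite fundamental group and a
sharp volume bound in the optimal range $\gamma\le(n-1)/(n-2)$. Hong and Wang
\cite{HW} recently reproved and localized that bound using geodesics of a
conformal metric.

Here we assume only that the potential of $p\rho$ is finite at one point, where
$p>0$ is a constant. This does not imply a spectral gap, and $M$ is not assumed
closed. We first remove the curvature bound from Li's theorem. For $h=0$ we
then use the conformal geodesics of \cite{SY,HW} to determine the values of $p$
which give compactness, finite volume, and a sharp volume bound. One case is
left undecided: finiteness of the volume when $n=3$ and
$\frac12\le p<4-2\sqrt3\approx0.536$.

\vskip 20pt

Throughout, $(M,g)$ is connected, complete, without boundary and of dimension
$n\ge2$. For a smooth function $h$ let $\Delta^h=\Delta+2\nabla h\cdot\nabla$,
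and let $\rho^h$ be the least eigenvalue of $\Ric-2\Hess(h)$. It is locally
Lipschitz. The $h$-volume is the measure $e^{2h}dx$. Let $x_t$ be the diffusion
with generator $\frac12\Delta^h$ starting at $x$, and $\xi$ its explosion time.
For $p>0$ put
$$U_p1(x)=\int_0^\infty
E\left[1_{\{t<\xi\}}\,e^{-\frac p2\int_0^t\rho^h(x_s)ds}\right]dt,
\qquad \gamma=\frac1p .$$
The potential in \cite{Li} is $U1=U_11$. We shall work with the inequality
\begin{equation}\label{super}
u>0,\qquad -\gamma\Delta^hu+\rho^hu\ge1 .
\end{equation}

\begin{lemma}\label{pot}
$U_p1$ is finite at some point if and only if (\ref{super}) has a $C^2$
solution. In that case $u_0=\frac p2U_p1$ is a $C^2$ solution with equality,
and for each $\varepsilon>0$ there is a smooth solution $u$ with
$u_0\le u\le(1+\varepsilon)u_0$.
\end{lemma}

\pf Suppose $U_p1(x_0)<\infty$. Exhaust $M$ by smooth, connected, relatively
compact domains $D_j\ni x_0$. The first Dirichlet eigenvalue of
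$-\Delta^h+p\rho^h$ on $D_j$ is positive, since otherwise the Feynman--Kac
formula applied to its eigenfunction would give $U_p1(x_0)=\infty$. By the same
formula, the solutions $u_j$ of $-\gamma\Delta^hu_j+\rho^hu_j=1$ in $D_j$ with
zero boundary values increase to $u_0$. Harnack's inequality for the
differences $u_j-u_i$ and the Schauder estimates give local $C^2$ convergence.
To obtain $u$, approximate $(1+\varepsilon/2)u_0$ by a smooth function in the
fine $C^2$ topology. Conversely, a solution $u$ of (\ref{super}) makes the
Dirichlet eigenvalues positive, and $u_j\le u$ by the maximum principle. \done

A solution of (\ref{super}) lifts to the universal cover $\tilde M$, whose
$h$-volume is $|\pi_1(M)|$ times that of $M$. So in proving Theorems
\ref{weighted}, \ref{compact}, \ref{finite} and \ref{volume} we may take $M$
simply connected. We fix a smooth solution $u$ and write $w=u^\gamma$.

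\begin{theorem}\label{weighted}
Let $1\le p\le2$ and suppose $U_p1$ is finite at one point. Then $M$ has finite
$h$-volume and finite fundamental group.
\end{theorem}

\pf We keep the scheme of \cite{Bakry,Li}, but estimate the resolvent in place
of the semigroup. Integrals are with respect to $e^{2h}dx$. By (\ref{super}),
\begin{equation}\label{source}
-\Delta^hw+\rho^hw\ge\phi:=u^{\gamma-1}+\gamma(1-\gamma)u^{\gamma-2}|\nabla u|^2>0.
\end{equation}
In particular the quadratic form of $-\Delta^h+\rho^h$ is nonnegative on
compactly supported functions.

The metric $\phi^2g$ is complete. This is clear if $\gamma=1$. If
$\frac12\le\gamma<1$, then $\phi\ge cu^{\gamma-3/2}|\nabla u|$ and
$\int^\infty t^{\gamma-3/2}dt=\infty$. So $u$ is bounded above along any curve
of finite $\phi^2g$-length. Then $\phi\ge u^{\gamma-1}$ is bounded away from
zero on the curve, and its $g$-length is finite. Completeness gives
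$\chi_j\in C_c^\infty(M)$ with $|\nabla\chi_j|\le\phi/j$, equal to $1$ on any
given compact set for large $j$.

For $\alpha>0$ let $f=(\alpha-\Delta^h)^{-1}\chi_j$. It is smooth, and
$f,\nabla f\in L^2$. We claim that $|\nabla f|\le w/j$. Where $\nabla f\ne0$,
Bochner's formula and Kato's inequality give
$$(-\Delta^h+\rho^h+\alpha)|\nabla f|\le|\nabla\chi_j| .$$
By (\ref{source}), $v=|\nabla f|-w/j$ therefore satisfies
$(-\Delta^h+\rho^h+\alpha)v\le0$ near $\{v\ge0\}$. Multiply by $\eta^2v_+$,
with $\eta$ compactly supported, and integrate:
$$\alpha\int\eta^2v_+^2\le\int|\nabla(\eta v_+)|^2+(\rho^h+\alpha)\eta^2v_+^2
\le\int|\nabla\eta|^2v_+^2 .$$
Since $v_+\in L^2$ and $M$ is complete, $v_+=0$ as claimed.

Now for any $\psi\in C_c^\infty(M)$,
$$\int(\chi_j-\alpha f)\psi=\int\langle\nabla f,\nabla\psi\rangle
\le\frac1j\int w|\nabla\psi| .$$
As $\alpha\to0$, $\alpha f$ converges in $L^2$ to an element of the kernel of
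$\Delta^h$, which is a constant. If the $h$-volume were infinite, this constant
would be zero. Letting $j\to\infty$ would then give $\int\psi\le0$ for every
$\psi$, which is absurd. \done

From now on $h=0$, and we drop it from the notation. Put $k=n-1$ and
$$p_0=\frac{n-2}{n-1},\qquad p_1=\frac{2(n-3)}{n-1},\qquad
p_\pm=\frac{2(\sqrt n\pm1)^2}{n-1}.$$
The numbers $p_\pm$ are the roots of $k(p-2)^2=8p$. We always have
$p_0\le p_-<2<p_+$, with $p_0=p_-$ only for $n=4$. If $n\ge4$, then
$p_-\le p_1<2$. Set also
$$b=\gamma\,\frac{k-2}k,\qquad \kappa=\gamma\Bigl(1-\gamma\,\frac{k-1}k\Bigr).$$
Thus $\kappa\ge0$ means $p\ge p_0$, and $b\ge\frac12$ means $p\le p_1$.

Let $\hat g=w^2g$, which may be incomplete. A {\em segment} is a minimizing
$\hat g$-geodesic parametrized by its $g$-arclength $s$, and a {\em ray} is a
segment defined for all $s\ge0$. If $M$ is noncompact, there is a ray from any
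point $o$: take a limit of $\hat g$-shortest curves from $o$ to the boundaries
of large $g$-balls. If $\hat g$ is incomplete, these curves have bounded
$\hat g$-length, so the ray has finite $\hat g$-length. See \cite{FC,HW}.

In $\hat g$-polar coordinates about a point $x$, write the volume element of
$g$ as $J\,ds\,d\theta$, so that $J\sim s^k$ as $s\to0$. Along a segment from
$x$ put
$$\mu=(\log wJ)',\qquad y=(\log u)' .$$
The next lemma is the Riccati formula of \cite[Proposition 2.1]{HW}, with $1/u$
in place of their constant. We include a proof.

\begin{lemma}\label{riccati}
In the interior of a segment, for every real $\beta$,
\begin{equation}\label{ric}
(u^\beta\mu)'\le-u^{\beta-1}-u^\beta Q_\beta,\qquad
Q_\beta=\frac{\mu^2}k+(b-\beta)\mu y+\kappa y^2 .
\end{equation}
\end{lemma}

\pf It suffices to take $\beta=0$. The $\hat g$-distance $d$ from $x$ satisfies
$|\nabla d|=w$. Its level sets have mean curvature $H=J'/J=\mu-\gamma y$ in the
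metric $g$. Hence $\Delta d=w\mu$ and
$|\Hess d|^2\ge w'^2+2|\nabla^\perp w|^2+w^2H^2/k$, where $\perp$ denotes the
component normal to the segment. Bochner's formula for $d$ gives
$$\frac{\Delta w}w\ge\frac{|\nabla^\perp w|^2}{w^2}+\frac{H^2}k+\mu'+\gamma\mu y+\rho .$$
On the other hand, (\ref{super}) gives
$\Delta w/w\le\rho-1/u+(1-p)|\nabla w|^2/w^2$. Combine the two and discard the
term $p|\nabla^\perp w|^2/w^2$. \done

The form $Q_\beta$ is positive semidefinite exactly when
\begin{equation}\label{disc}
D(\beta):=\frac{4\kappa}k-(\beta-b)^2=\frac{4\gamma(1-\beta)}k-(\gamma-\beta)^2
\end{equation}
is nonnegative. Note that $D(\frac12)\ge0$ means $p_-\le p\le p_+$, and
$D(0)>0$ means $p>k/4$. The following lemma takes the place of a spectral gap.

\begin{lemma}\label{focus}
Suppose $p_-\le p\le p_+$, or $n\ge4$ and $p_0\le p\le p_+$. Exclude the case
$(n,p)=(4,\frac23)$. For each compact set $K$ there are $S,c>0$ such that
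$\mu(S)\le-c$ on every segment which starts in $K$ and has $g$-length greater
than $S$.
\end{lemma}

\pf Take $\beta=b+2\sqrt{\kappa/k}$, the larger root of $D$. Then $\beta\le1$
by (\ref{disc}). Also $\beta\ge\frac12$, since either $D(\frac12)\ge0$ or
$b\ge\frac12$. With $a=\sqrt{k\kappa}$ we have $Q_\beta=(\mu-ay)^2/k$. Put
$P=u^\beta$, $\zeta=P\mu$ and $Z=P(\mu-ay)$. Then (\ref{ric}) reads
\begin{equation}\label{zeta}
\zeta'\le-u^{\beta-1}-\frac{Z^2}{kP}.
\end{equation}
The constants below do not depend on the segment. By compactness there is a
small $s_0>0$ with $\zeta(s_0)\le C$ and $P(s_0)\le C$. We claim that if
$\zeta\ge0$ on $[s_0,s_1]$, then $s_1\le C$.

Suppose first that $\kappa>0$. By (\ref{zeta}), $0\le\zeta\le C$ on
$[s_0,s_1]$, and
\begin{equation}\label{ints}
\int_{s_0}^{s_1}u^{\beta-1}ds\le C,\qquad\int_{s_0}^{s_1}\frac{Z^2}P\,ds\le C .
\end{equation}
Since $aP'=\beta(\zeta-Z)$,
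$$\bigl(\sqrt{P+s}\,\bigr)'\le\frac C{\sqrt s}+\frac{C|Z|}{\sqrt P}.$$
The Cauchy--Schwarz inequality now gives $P\le Cs$. As $-1\le1-1/\beta\le0$, it
follows that $u^{\beta-1}=P^{1-1/\beta}\ge c/s$. So the first integral in
(\ref{ints}) bounds $\log s_1$.

If $\kappa=0$, then $n\ge5$, $\beta=(n-3)/(n-2)\in(\frac12,1)$ and $Z=\zeta$.
The inequality $A+B\ge A^\beta B^{1-\beta}$ turns (\ref{zeta}) into
$\zeta'\le-(\zeta^2/k)^{1-\beta}$. Since $\zeta$ is strictly decreasing and
$2(1-\beta)<1$, this again bounds $s_1$.

So there is an $S$ with $\zeta(S-1)<0$. Up to time $S$ the segments stay in a
fixed compact set, on which $u$ and $1/u$ are bounded. Integrating (\ref{zeta})
over $[S-1,S]$ finishes the proof. \done

\begin{theorem}\label{compact}
Let $p_-\le p\le p_+$ and $p>(n-1)/4$. If $U_p1$ is finite at one point, then
$M$ is compact and has finite fundamental group.
\end{theorem}

\pf Otherwise there is a ray, and $\mu(S)<0$ on it by Lemma \ref{focus}. Since
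$D(0)>0$, inequality (\ref{ric}) with $\beta=0$ gives $\mu'\le-c\mu^2$. So
$\mu$ tends to $-\infty$ in finite time, which is impossible on a ray. \done

To estimate volumes we use, as in \cite{HW}, the parameter
$\tau=\int_0^su^{-b}ds$ and the function $F=(wJ)^{1/k}$. Then
$F_\tau/F=u^b\mu/k$. If $p\ge p_0$, inequality (\ref{ric}) with $\beta=b$ shows
that on segments from $x$,
\begin{equation}\label{jacobi}
F_{\tau\tau}\le-\frac{u^{2b-1}}k\,F,\qquad F(0)=0,\qquad
F_\tau(0)^k=u(x)^{(n-2)\gamma}.
\end{equation}
In these coordinates
\begin{equation}\label{polar}
u^{2\gamma/k}\,d\vol=F^k\,d\tau\,d\theta .
\end{equation}

\begin{theorem}\label{finite}
Let $p_0\le p\le p_+$, and if $n=3$ assume also $p\ge p_-$. If $U_p1$ is finite
at one point, then $M$ has finite volume and finite fundamental group.
\end{theorem}

\pf The case $n=3$ is contained in Theorem \ref{compact}.

Let $n\ge4$, and fix a closed ball $K$. The segments starting in $K$ have
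$\tau$-length bounded by a constant $T$. If $(n,p)=(4,\frac23)$ this follows
from (\ref{jacobi}), since $b=\frac12$. In the other cases $\tau(S)$ is
bounded, and $z=F_\tau/F$ is at most $-c$ at $s=S$ by Lemma \ref{focus}. As
$z_\tau\le-z^2$, the remaining $\tau$-length is at most $1/c$.

On a ray from $K$ we thus have $\int u^{-b}ds<\infty$. Since $b>0$, we have
$u^{-b}+u^\gamma\ge1$, so the ray has infinite $\hat g$-length. Hence $\hat g$
is complete.

Now let $x$ be any point of $M$. The segments from $x$ to points of $K$ have
$\tau$-length at most $T$, as we see by reversing them. On them
$F\le F_\tau(0)\tau$ by (\ref{jacobi}). So (\ref{polar}) gives
$$\int_Ku^{2\gamma/k}\,d\vol\le\frac{T^n}n\vol(S^k)\,u(x)^{(n-2)\gamma}.$$
This proves that $\inf u>0$. For $x\in K$ the same estimate holds with the
integral taken over all of $M$. Hence $\vol(M)<\infty$.

Finally let $n=2$. By Theorem \ref{compact} we may assume $p<2$. We may also
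assume that $M$ is noncompact and simply connected. Put $\psi=\log u$. By
(\ref{super}), the Gauss curvature $\hat K$ of $\hat g$ satisfies
\begin{equation}\label{gauss}
u^{2\gamma}\hat K=\rho-\gamma\Delta\psi\ge u^{-1}+\gamma|\nabla\psi|^2 .
\end{equation}
Suppose a ray has finite $\hat g$-length $\ell$, and let $\hat s$ be
$\hat g$-arclength. On $I=[\ell-2\delta,\ell-\delta]$, with $\delta$ small, the
second variation formula and (\ref{gauss}) give
$\int_Iu^{-1-2\gamma}d\hat s\le C/\delta$. By H\"older's inequality the
$g$-length $\int_Iu^{-\gamma}d\hat s$ is at most $C\delta^{1/(1+2\gamma)}$.
Summing over dyadic $\delta$, we find that the ray has finite $g$-length, a
contradiction. So $\hat g$ is complete.

By the theorems of Cohn-Vossen and Huber \cite{Hu1,Hu2}, the curvature measure
$\omega$ of $\hat g$ has mass at most $2\pi$, $M$ is conformal to $\mathbb C$,
and $\hat g=e^{2v}|dz|^2$ with
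$v(z)={\rm const}+\frac1{2\pi}\int\log\frac{|z'|}{|z-z'|}\,d\omega(z')$.
Write $z=e^{t+i\theta}$, $g=e^{2\varphi}(dt^2+d\theta^2)$ and
$\chi=\varphi+\gamma\psi=v+t$. Let a bar denote the mean in $\theta$. Then
$X=\bar\chi'$ lies in $[0,1]$, and
\begin{equation}\label{normal}
\chi-\bar\chi=\frac1{2\pi}\int\log\frac{\max(|z|,|z'|)}{|z-z'|}\,d\omega(z').
\end{equation}
By (\ref{gauss}) and Jensen's inequality,
$X'\le-e^{2\bar\varphi-\bar\psi}-\gamma\bar\psi'^2$. Therefore
$$\bigl(Xe^{2\bar\psi-p\bar\chi}\bigr)'\le-e^{(2-p)\bar\varphi}
-\gamma(\bar\psi'-pX)^2e^{2\bar\psi-p\bar\chi},$$
and $\int_0^\infty e^{(2-p)\bar\varphi}dt<\infty$. Let $\varphi_j,\psi_j$ be the
means of $\varphi,\psi$ over $A_j=\{j\le t\le j+1\}$, $j\ge0$, with respect to
$dt\,d\theta$. Then $\sum e^{(2-p)\varphi_j}<\infty$, and so
$\sum e^{2\varphi_j}<\infty$.

It remains to bound $\int_{A_j}e^{2(\varphi-\varphi_j)}dt\,d\theta$ uniformly.
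The Dirichlet integral of $\psi$ is finite by (\ref{gauss}), so Trudinger's
inequality bounds $\int_{A_j}e^{4\gamma|\psi-\psi_j|}$. For $z\in A_j$ the
kernel in (\ref{normal}) is uniformly bounded outside
$A_{j-1}\cup A_j\cup A_{j+1}$. This set has $\omega$-measure less than $\pi/2$
for large $j$, so Jensen's inequality and the local integrability of
$1/|z-z'|$ bound $\int_{A_j}e^{4(\chi-\bar\chi)}$. Also $\bar\chi$ varies by at
most $1$ on $A_j$. The Cauchy--Schwarz inequality now gives the required bound.
\done

In a smaller range, the value of the potential at any one point controls the
whole volume. Here $S^n$ is the unit sphere.

\begin{theorem}\label{volume}
Let $n\ge4$ and $p_0\le p\le p_1$. If $U_p1$ is finite at one point, then
\begin{equation}\label{main}
|\pi_1(M)|\,\vol(M)\le
\Bigl(\frac{p(n-1)}2\,\inf_MU_p1\Bigr)^{n/2}\vol(S^n).
\end{equation}
Equality holds if and only if $\tilde M$ is a round sphere.
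\end{theorem}

\pf By the proof of Theorem \ref{finite}, $\hat g$ is complete and $m=\inf u$
is positive. We can now use Sturm comparison as in \cite{HW}. Since
$b\ge\frac12$, inequality (\ref{jacobi}) gives $F_{\tau\tau}\le-\lambda^2F$
with $\lambda^2=m^{2b-1}/k$. So on each segment $\tau\le\pi/\lambda$ and
$F\le F_\tau(0)\lambda^{-1}\sin\lambda\tau$. By (\ref{polar}),
$$\int_{\tilde M}u^{2\gamma/k}\,d\vol\le u(x)^{(n-2)\gamma}\lambda^{-n}\vol(S^n)$$
for every $x$. Let $u(x)\to m$, and note that $(n-2)\gamma-nb=2\gamma/k$. Then
let $u\to u_0$ as in Lemma \ref{pot}. We obtain
$$\int_{\tilde M}\Bigl(\frac{u_0}{\inf u_0}\Bigr)^{2\gamma/k}d\vol
\le(k\inf u_0)^{n/2}\vol(S^n),$$
which implies (\ref{main}). If equality holds in (\ref{main}), then $u_0$ is
constant and $\rho=1/u_0$. So $\tilde M$ is round, by the equality case of
Bishop's theorem. The converse is immediate. \done

We next show that these ranges cannot be enlarged.

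\begin{theorem}\label{sharp}
Let $n\ge2$ and $p>0$. There is a complete $n$-manifold with $U_p1<\infty$
which

(a) has infinite volume, if $p\notin[p_0,p_+]$;

(b) is noncompact, if $p\notin[p_-,p_+]$ or $p\le(n-1)/4$;

(c) violates (\ref{main}), if $p<p_0$ or $p>p_1$ (so for every $p$ if $n\le3$).
\end{theorem}

\pf By Lemma \ref{pot}, $U_p1$ is finite as soon as there is a $v>0$ with
$\inf(-\Delta+p\rho)v>0$. The first three examples are metrics
$dr^2+f(r)^2g_{S^k}$. With $q=f'/f$, the radial Ricci curvature is
$-k(q'+q^2)$, and the tangential one exceeds it by $(k-1)(f^{-2}+q')$. In each
case $f^{-2}+q'\ge0$, so $\rho$ is the radial curvature.

\medskip
{\em Example 1: $p<p_0$.} Examples of this kind appear in \cite{AX}. Let $f$ be
periodic and nonconstant, scaled down so that $f^{-2}+q'\ge0$. Then
$$(-\Delta+p\rho)f^{-pk}=pk(k-1-pk)\,q^2f^{-pk}$$
is nonnegative and not identically zero. So $-\Delta+p\rho$ has positive first
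eigenvalue on $S^1\times S^k$. Take for $v$ the lift of its eigenfunction to
$\mathbb R\times S^k$, which has infinite volume.

\medskip
{\em Example 2: $p\notin[p_-,p_+]$.} On $\mathbb R^n$ take
$f=r(1+r^2)^{(a-1)/2}$ with $a=\frac12-\frac1p$, and put $\sigma=1/(1+r^2)$.
From $(1+r^2)^{1-a}\ge1+(1-a)r^2\sigma$ we get
$f^{-2}+q'\ge2(1-a)\sigma(1-\sigma)\ge0$. We have $rq=\sigma+a(1-\sigma)$ and
$\rho=k(1-a)\sigma[3\sigma+a(1-\sigma)]$. Hence
$$(-\Delta+p\rho)(1+r^2)=\Bigl(k-2+\frac{3kp}2\Bigr)\sigma
+\Bigl(\frac{k(p-2)^2}{4p}-2\Bigr)(1-\sigma).$$
The second coefficient is positive. So is the first, unless $n=2$ and
$p<p_-=6-4\sqrt2$. In that case
$$(-\Delta+p\rho)(1+r^2)^{3/4}=\sigma^{1/4}
\Bigl(\frac{3p}2\sigma+\frac{p^2-6p+2}{4p}(1-\sigma)\Bigr)>0,$$
and we add a large multiple of $(1+r^2)^{3/4}$ to $1+r^2$. If $p>p_+$, then
$a>0$ and the volume is infinite. This proves (a).

\medskip
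{\em Example 3: $p_-\le p\le k/4$.} These inequalities force $n\ge4$ and
$p>\frac12$. On $\mathbb R\times S^k$ take $f=1/\cosh r$. Then
$\rho=k(2\cosh^{-2}r-1)$, and
$$(-\Delta+p\rho)\cosh^{k/2}r=k\Bigl[\Bigl(\frac k4-p\Bigr)\tanh^2r
+\Bigl(p-\frac12\Bigr)\cosh^{-2}r\Bigr]\cosh^{k/2}r>0 .$$
Since $\rho\to-k$ at infinity, $v=\cosh^{k/2}r-c$ works for small $c>0$. This
proves (b).

\medskip
{\em Example 4: $p\ge p_0$ and $p>p_1$.} On $S^n$ let $r$ be the distance from
a point $o$, and let $G(r)$ be the Green function of $-\Delta+pk$ with pole
$o$. The function $Y=G\sin^{n-2}r$ satisfies
$$(Y'\sin^{3-n}r)'=AY\sin^{3-n}r,\qquad A=pk+2-n\ge0,\qquad A>n-4 .$$
We claim that for all small $r>0$,
\begin{equation}\label{green}
B(r):=-Y'(r)\sin r-2\int_0^rY(t)\sin t\,dt>0 .
\end{equation}
For $n=2$ we have $B(0+)=1/2\pi$. For $n\ge3$, $Y(0)$ is finite and positive,
and twice the integral is asymptotic to $Y(0)r^2$. If $n=3$, then $Y$ is convex
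and $Y(\pi)=0$, so $Y'(0)<0$. If $n\ge4$, integrating the equation shows that
$-Y'/(rY)$ tends to $+\infty$ for $n=4$, and to $A/(n-4)>1$ for $n\ge5$. This
proves the claim.

Let $\varphi\not\equiv0$ be a smooth convex function of $\cos r$, supported in
a ball about $o$ on which (\ref{green}) holds. Then $\varphi\ge0$,
$\varphi'\le0$ and $\varphi''\ge\varphi'\cot r$. Consider the metric
$e^{2\varepsilon\varphi}g_{S^n}$ with $\varepsilon>0$ small. Its volume exceeds
$\vol(S^n)$. The first variation of its Ricci endomorphism is
$-(n-2)\Hess\varphi-(\Delta\varphi+2k\varphi)\,{\rm Id}$. So
$$\rho=k+\varepsilon\rho_1+O(\varepsilon^2),\qquad
\rho_1=-k(\varphi''+\varphi'\cot r+2\varphi).$$
Integration by parts gives
$$\int_{S^n}G\rho_1\,d\vol=k\vol(S^k)\int_0^\pi(-\varphi')B\,dr>0 .$$
In the new metric $(-\Delta+p\rho)(ku_0-1)=p(k-\rho)$. Hence
$$ku_0(o)=1-\varepsilon p\int_{S^n}G\rho_1\,d\vol+o(\varepsilon)<1,$$
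and (\ref{main}) fails. Together with Example 1 this proves (c). \done

The intersection of the intervals $[p_0,p_+]$ over all $n$ is $[1,2]$. So the
range in Theorem \ref{weighted} is the largest one valid in all dimensions. For
$n=3$ and $\frac12\le p<p_-=4-2\sqrt3$, Example 2 shows that $M$ may be
noncompact, and we do not know whether its volume must be finite.

Taking $p=1$, we get the following for the potential of \cite{Li}.

\begin{corollary}
Let $h=0$ and suppose $U1$ is finite at one point. If $n\le4$, then $\tilde M$
is compact. If $n\ge5$, then for every $x\in M$,
$$\vol(\tilde M)\le\Bigl(\frac{n-1}2\,U1(x)\Bigr)^{n/2}\vol(S^n),$$
with equality only if $\tilde M$ is a round sphere. The first conclusion fails
in every dimension $n\ge5$, and the second in dimensions $2$, $3$ and $4$, even
with Ricci curvature bounded below.
\end{corollary}

\pf Apply Theorems \ref{compact} and \ref{volume}, and Examples 2, 3 and 4.
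\done

For $p=1$ and $n\ge10$, Example 2 has $U1<\infty$, while $\rho\to0$ and $f$
decays polynomially. So $-\gamma\Delta+\rho$ has no spectral gap there for any
$\gamma$. On closed manifolds, Theorem \ref{volume} contains the volume bound
of \cite{AX} in dimensions $n\ge4$, and strictly improves it unless $\rho$ is
constant:

\begin{corollary}[Antonelli and Xu]
Let $M$ be closed, $n\ge4$, and suppose $-\frac{n-1}{n-2}\Delta+\rho$ has first
eigenvalue $\lambda>0$. Then
$\vol(\tilde M)\le(\frac{n-1}\lambda)^{n/2}\vol(S^n)$.
\end{corollary}

\pf Take $p=p_0$, and let $v>0$ be a first eigenfunction. A multiple of $v$
solves (\ref{super}), and $\int v=\lambda\int u_0v$. So
$\min u_0\le1/\lambda$, with equality only if $u_0$, and hence $\rho$, is
constant. Now apply Theorem \ref{volume}. \done

\begin{thebibliography}{99}

\bibitem{AX} G. Antonelli and K. Xu, New spectral Bishop--Gromov and
Bonnet--Myers theorems and applications to isoperimetry, arXiv:2405.08918.

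\bibitem{Bakry} D. Bakry, Un crit\`ere de non-explosion pour certaines
diffusions sur une vari\'et\'e riemannienne compl\`ete,
{\em C. R. Acad. Sci. Paris S\'er. I} 303 (1986), 23--26.

\bibitem{CR} G. Carron and C. Rose, Geometric and spectral estimates based on
spectral Ricci curvature assumptions, {\em J. Reine Angew. Math.} 772 (2021),
121--145.

\bibitem{FC} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse
index in three manifolds, {\em Invent. Math.} 82 (1985), 121--132.

\bibitem{HW} H. Hong and G. Wang, Mixed radial volume comparison under spectral
Ricci bounds, arXiv:2609.02430.

\bibitem{Hu1} A. Huber, On subharmonic functions and differential geometry in
the large, {\em Comment. Math. Helv.} 32 (1957), 13--72.

\bibitem{Hu2} A. Huber, Vollst\"andige konforme Metriken und isolierte
Singularit\"aten subharmonischer Funktionen, {\em Comment. Math. Helv.} 41
(1966), 105--136.

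\bibitem{Li} X.-M. Li, On extensions of Myers' theorem,
{\em Bull. London Math. Soc.} 27 (1995), 392--396; arXiv:1911.07325.

\bibitem{Rose} C. Rose, Almost positive Ricci curvature in Kato sense -- an
extension of Myers' theorem, arXiv:1907.07440.

\bibitem{SY} Y. Shen and R. Ye, On the geometry and topology of manifolds of
positive bi-Ricci curvature, arXiv:dg-ga/9708014.

\end{thebibliography}

\end{document}
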